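\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\begin{document}
\title{L\'evy flights in biased random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the velocity $v$ of a L\'evy flight with step index $1<f<2$
under a small bias $b$, in a one-dimensional quenched Gaussian force
field of {\em arbitrary} strength. An exact flow equation allows us to
prove that for short range disorder linear response holds if and only
if $f<3/2$, that is, above the critical dimension $d_c=2f-2$. For
$f>3/2$ the mobility vanishes at least as a power of $b$, but the
flight is never pinned. For force correlations decaying as $|x|^{-a}$
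with $a<\min(2f-2,4-2f)$ we obtain the exact law
$v\asymp b^{(2f-2)/a}$.
\end{abstract}

The response to a small driving force is a basic probe of a quenched
random environment. It decides whether a flux line, an interface or a
single particle flows, creeps or stays pinned \cite{bg}.

For a Brownian particle much is known. In a bounded random potential
with finite range of dependence the response is linear and obeys the
Einstein relation \cite{einstein}. In a one-dimensional random force
field the unbiased motion is logarithmically slow \cite{sinai}, and the
velocity is zero up to a finite bias \cite{solomon,derrida}. Correlated
Gaussian fields can also be solved exactly \cite{creep}. These
solutions use the fact that the path cannot jump over a barrier.

L\'evy flights do jump, and no comparable solution is available.
Fogedby \cite{fog1} treated weak disorder to one loop order. He found
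the dynamic exponent $z=f$, the critical dimension $d_c=2f-2$, and a
non trivial fixed point of strength proportional to $d_c-d$. He later
included long range correlations, for which $2f-2$ is the critical
fall-off exponent \cite{fog2}, and Honkonen gave a field theoretic
treatment \cite{honkonen}. These are perturbative expansions about the
critical dimension. Rigorous work has constructed the process in a
white noise force for $f$ close to 2 \cite{kp}. It has also proved
stable limit theorems when the drift is divergence free, or, for random
jump coefficients, when a suitable invariant measure is given
\cite{homog}. We know of no determination of the velocity in a random
force field.

In this letter we obtain the velocity without assuming weak disorder or
a small $d_c-d$. We take $d=1$, the only integer dimension that can lie
below $d_c$. We prove that the one loop flow equation holds as an
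inequality at every bare strength, and that $d_c$ is exactly the
threshold for linear response. For long range disorder we find the
exact response exponent in an open region of the relevant phase.

The flight is described by the Langevin equation
\[
dX_t=F(X_t)\,dt+dL_t,\qquad 1<f<2. \tag{1}
\]
Here $L$ is the symmetric stable process with jump rate
$fc_f|z|^{-1-f}dz$, and $1/c_f=\int(1+x^2)^{-(1+f)/2}dx$ fixes the unit
of time. The quenched force is
\[
F(x)=b+\sigma\sum_j r_j^{-(1+a)/2}\int
\varphi\Big(\frac{x-x'}{r_j}\Big)\,\xi_j(dx'),\qquad r_j=2^j. \tag{2}
\]
The $\xi_j$ are independent white noises, $\sigma>0$ is arbitrary, and
$\varphi\ge0$ is smooth with support in $[-1,1]$ and integral one. In
the {\em short range} case only $j=0$ is present. In the {\em long
range} case $a>0$, all $j\ge0$ are present, and the covariance is of
order $(1+|x|)^{-a}$. The field is smooth, ergodic and of sublinear
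growth, so Eq.~(1) defines an order preserving flow. We write
$\av{\cdot}$ for the force average. The constants $c,C>0$ may depend on
$f,a,\sigma,\varphi$, and $\asymp$ means equality up to such constants.

Our main result is the following. {\em In each case below, for every
$\sigma>0$ and $b>0$, the ratio $X_t/t$ converges almost surely to a
constant $v(b)>0$. For small $b$, short range disorder gives}
\[
\begin{array}{ll}
v\asymp b, & f<3/2,\\[3pt]
c\,b\,|\log b|^{-C}\le v\le C\,b\,|\log b|^{-1/2},\qquad & f=3/2,\\[3pt]
c\,b^{(f-1)/(2-f)}\le v\le C\,b^{2f-2}, & f>3/2,
\end{array} \tag{3}
\]
{\em and long range disorder gives}
\[
\begin{array}{ll}
v\asymp b^{(2f-2)/a},\qquad & a<\min(2f-2,\,4-2f),\\[3pt]
v\asymp b, & f<3/2,\ \ a>2f-2.
\end{array} \tag{4}
\]

For the proof we follow Derrida \cite{derrida} and first work on a
ring. Its length $N$ is a power of two, and we keep the modes with
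$r_j\le N/4$. No constant will depend on $N$. A bar denotes the average
over the ring. The stationary Fokker-Planck equation says that the
current is a constant $v_N$:
\[
F\rho+\cK\rho=v_N,\qquad
\cK\rho(x)=c_f\,\mathrm{p.v.}\!\int
\frac{\mathrm{sgn}(x-x')}{|x-x'|^{f}}\rho(x')\,dx',\qquad
\bar\rho=1. \tag{5}
\]
Since $f>1$, the Fokker-Planck operator is elliptic of index zero. By
the maximum principle its adjoint annihilates only constants. Thus
$\rho$ is unique, smooth and positive, and it depends smoothly on $F$.

We coarse grain Eq.~(5) by means of the extension of
refs.~\cite{extension}, and then pass to a phase variable in the spirit
of Pr\"ufer and of Carleman \cite{phase}. Put
\[
\gamma=f-1,\qquad \beta=\tfrac12(1-\gamma),\qquad
p=\frac{c_f\,y^f}{(x^2+y^2)^{(1+f)/2}},\qquad q=\frac xy\,p .
\]
Both kernels are integrable in $x$. With convolutions in $x$, define for
each length scale $y>0$
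\[
R=p*\rho,\qquad W=y^\gamma v_N-q*\rho,\qquad
R+iW=e^{m+i\theta},\qquad |\theta|<\pi/2. \tag{6}
\]
One checks that $\partial_yp=-\partial_xq$ and
$\partial_y(y^{-\gamma}q)=y^{-\gamma}\partial_xp$. Hence
$\partial_yR=\partial_xW$ and
$\partial_y(y^{-\gamma}W)=-y^{-\gamma}\partial_xR$, which combine to
$(\partial_x-i\partial_y)(R+iW)=\gamma W/y$. Dividing by $R+iW$ we
obtain
\[
\nabla\theta-\frac{V(\theta)}y=(\partial_ym,-\partial_xm),\qquad
V(\theta)=\gamma\,(-\sin^2\theta,\ \sin\theta\cos\theta). \tag{7}
\]
The left hand side is divergence free, so $\theta$ obeys a closed
elliptic equation. As $y\to0$ we have $y^{-\gamma}q*\rho\to\cK\rho$.
The equations for $R$ and $W$ then give $R=\rho+O(y^{1+\gamma})$ and
$y^{-\gamma}W=F\rho+O(y^{1-\gamma})$, so that
\[
\theta=\arctan(y^\gamma F)+O(y),\qquad \partial_xm=O(1). \tag{8}
\]
As $y\to\infty$, the quantities $R-1$, $W-y^\gamma v_N$ and
$\partial_xm$ vanish exponentially. Thus $\tan\theta$ is a
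dimensionless {\em running force}, which flows from $y^\gamma F$ to
$y^\gamma v_N$. Integrating Eq.~(7) over $x$ gives the exact flow
equation
\[
y\,\partial_y\bar\theta=\gamma\,\overline{\sin\theta\cos\theta}. \tag{9}
\]

We need some estimates that hold for every smooth force. Their constants
depend only on $f$, locally uniformly. Let $\delta$ be either a
difference $\theta[F_1]-\theta[F_2]$, with source $h=F_1-F_2$, or a
derivative $\delta_h=\partial_s\theta[F+sh]|_{s=0}$. Since
$|V'|=\gamma$,
\[
\dv J=0,\qquad J=\nabla\delta-B\delta/y,\qquad |B|\le\gamma, \tag{10}
\]
with $B=V'(\theta)$ for $\delta_h$. By Eq.~(7) the component $J_2$ is
an $x$-derivative. It is bounded as $y\to0$ and exponentially small as
$y\to\infty$.

The first estimate is a version of Kato's inequality \cite{kato}. Let
$g(s)=\frac12(\sqrt{s^2+\epsilon^2}-s)$, which approximates the negative
part $s_-$. Then
\[
\dv(g'(\delta)J)=g''(\delta)\,\nabla\delta\cdot J
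\ge-g''(\delta)\,\delta^2|B|^2/4y^2\ge-\epsilon/y^2 .
\]
Integration over all heights above $y$ gives
$\int g'(\delta)J_2\,dx\le N\epsilon/y$. Letting $\epsilon\to0$ we find
$y\,\partial_y\int\delta_-dx\le\gamma\int\delta_-dx$, and by Eq.~(8)
\[
\int\delta_-(x,y)\,dx\le y^\gamma\int h_-\,dx. \tag{11}
\]
In particular $\theta$ is an {\em increasing} functional of $F$. For
$h\ge0$ let $A(y)=\int\delta\,dx$, written $A_h$ for $\delta_h$. Since
$\int J_2\,dx=0$ we have $y\,\partial_yA=\int B_2\delta\,dx$. Therefore
\[
y^{-\gamma}A\ \mbox{is nonincreasing},\qquad
y^{\gamma}A\ \mbox{is nondecreasing},\qquad
A\le y^\gamma\!\int h\,dx. \tag{12}
\]
Harnack's inequality for divergence form equations with bounded
coefficients (\cite{gt}, Theorem 8.20) says that a nonnegative solution
of Eq.~(10) varies by at most a factor $C$ on any disc of radius $y/2$
centred at height $y$. Consequently
\[
\delta(x,y)\le CA(y)/y\qquad(y\le N). \tag{13}
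\]
It follows that $\delta_h(z)=\int P(z,x')h(x')\,dx'$ with a bounded
kernel $P\ge0$, where $z=(x,y)$.

Next we localize. Let $h\ge0$, and let $0\le\omega\le1$ be a smooth
cut-off which is constant for large $y$ and vanishes near the support
of $h$ on the line $y=0$. Test Eq.~(10) with $y^\beta\omega^2$. There
is no boundary term at $y=0$, because $\delta=O(y)$ wherever $h=0$.
There is none at infinity, because $\int J_2\,dx=0$ and
$\beta+\gamma<1$. Since
$(\nabla^2+y^{-1}B\cdot\nabla)y^\beta\le-\beta^2y^{\beta-2}$, Young's
inequality absorbs the cross terms and gives
\[
\iint\delta\,\omega^2y^{\beta-2}\,dx\,dy\le
C\iint\delta\,y^\beta\big(|\nabla\omega|^2+|\nabla^2\omega|\big)\,dx\,dy.
\tag{14}
\]
We use this inequality in three ways.

First, let $h\ge0$ be supported in $[-2y,2y]$ with $y\le N$. For
$\ell\ge8$ put $s=\ell y$, and assume $s<N/2$. Take $\omega=1$ on
$\{|x|\ge s,\ y'\le s\}$, and $\omega=0$ if $|x|\le s/2$ or $y'\ge2s$.
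By Harnack's inequality the left side of Eq.~(14) is at least
$cy^{\beta-1}\int_{|x|\ge s}\delta(x,y)\,dx$. By Eq.~(12) the right side
is at most $Cs^{\beta-1}A(2s)\le Cs^{\beta-1}\ell^\gamma A(y)$. Hence
\[
\int_{|x|>\ell y}\delta(x,y)\,dx\le C\ell^{-\beta}A(y),\qquad
\delta(0,y)\ge cA(y)/y. \tag{15}
\]
The first bound is trivial if $s\ge N/2$. The second follows from the
first, with $\ell$ a large constant, by Harnack's inequality.

Second, let $F_1=F_2$ outside an interval of length $r$. Both fields lie
between $F_1\pm\zeta$ for some smooth $\zeta\ge0$ supported in the
doubled interval. Apply Eq.~(14) to
$\delta=\theta[F_1+\zeta]-\theta[F_1-\zeta]\le\pi$, with $\omega$ rising
from 0 to 1 between the distances $2r$ and $3r$ from the centre. This
gives $A(4r)\le Cr$, a bound which is trivial if $r\ge N/6$. By Eq.~(12),
{\em however large the change of the force},
\[
\int\big|\theta[F_1]-\theta[F_2]\big|(x,y)\,dx\le Cr^{1-\gamma}y^\gamma
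\qquad(y\ge r). \tag{16}
\]
By Eq.~(13) the pointwise change is at most $C(r/y)^{1-\gamma}$ for
$y\le N$.

Third, let $F_1=F_2$ on $[-2r,2r]$. Take $\zeta=0$ on $[-3r/2,3r/2]$.
Take $\omega=1$ on $[-r,r]\times[0,2r]$, with support in
$[-5r/4,5r/4]\times[0,3r]$. The right side of Eq.~(14) is at most
$Cr^\beta$, and so
\[
\frac1r\int_{-r}^r\big|\theta[F_1]-\theta[F_2]\big|(x,y)\,dx
\le C(y/r)^{1-\beta}\qquad(y\le r). \tag{17}
\]

We now average over the force. With $\theta=\theta(0,y)$, define the
running bias, its susceptibility, and the running disorder,
\[
M(y,b)=\av\theta,\qquad I(y,b)=\partial_bM,\qquad
\Delta(y,b)=\Var\theta .
\]
The symmetry $F(x)\to-F(-x)$ gives $M(y,0)=0$. Translation invariance
gives $\av{A_h}=I\int h\,dx$. Hence $0<I\le y^\gamma$ and
$M\le by^\gamma$. In the bounds that follow, $1\le y\le N/4$ unless
stated otherwise.

By Eqs.~(12) and (13), $\theta$ is a Lipschitz functional of the noise.
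Its derivative $D_{j,x'}\theta$ with respect to $\xi_j(x')$ is
$\delta_h\ge0$, with
$h=\sigma r_j^{-(1+a)/2}\varphi((\cdot-x')/r_j)$. We shall use the
Gaussian identity \cite{houdre}
\[
\Cov(U,U')=\int_0^1du\sum_j\int dx'\,
\av{D_{j,x'}U(\xi)\,D_{j,x'}U'(\xi^u)}, \tag{18}
\]
where $\xi^u$ is a copy of $\xi$ with correlation $u$. Projection onto
linear functionals gives $\Var U\ge\sum_j\int\av{D_{j,x'}U}^2dx'$. Keep
only $|x'|\le y$ and a single mode, namely $j=0$ in the short range
case and $y/2<r_j\le y$ in the long range case. By Eq.~(15) the
integral is at least $c\,r_j^{1-a}I^2/y$. Thus
\[
\Delta\ge c\,y^{-2\kappa}I^2,\qquad
\kappa=\begin{cases}1/2&\mbox{short range,}\\ a/2&\mbox{long range.}\end{cases}
\tag{19}
\]
Since $\Delta$ is bounded, $I\le Cy^\kappa$. This is a bound of the type
introduced by Harris and by Chayes et al.\ \cite{harris}.

For a converse, cut each $\xi_j$ into {\em pieces}, its restrictions to
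the dyadic intervals $Q$ of length $r_j$. A piece affects $F$ only on
the concentric interval $3Q$. Let $\theta'$ be the angle after one piece
has been resampled. By Eq.~(16),
$|\theta-\theta'|\le C\min\{1,(r_j/y)^{1-\gamma}\}$. For independent
copies $\xi,\xi'$ the Maurey-Pisier inequality \cite{pisier} reads
$\av{|U(\xi)-U(\xi')|}\le\frac\pi2\av{|DU(\xi)\cdot\xi'|}$. It gives
\[
\av{|\theta-\theta'|}\le Cr_j^{-a/2}
\Big\langle\int_{3Q}P((0,y),x')\,dx'\Big\rangle .
\]
The Efron-Stein inequality \cite{efron} bounds $\Delta$ by the sum of
$\frac12\av{(\theta-\theta')^2}$ over all pieces. Therefore
\[
\Delta\le CI\sum_jr_j^{-a/2}\min\{1,(r_j/y)^{1-\gamma}\}
\le Cy^{-\lambda}I. \tag{20}
\]
Here $\lambda=1-\gamma$ in the short range case, and $\lambda=a/2$ in
the first line of Eq.~(4). In the second line we fix any $\lambda$ with
$\gamma<\lambda<\min(a/2,1-\gamma)$. The same proof applies to the
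conditional variance with respect to any set of pieces. In that case
$I$ is replaced by the conditional mean of $\int P\,dx'$ over the region
which those pieces affect.

Equations (9) and (20) combine to a differential inequality, as in the
Aizenman-Barsky method for percolation \cite{ab}. Taylor's formula gives
$\av{\sin\theta\cos\theta}\ge\sin M\cos M-\Delta$, and hence
\[
y\,\partial_yM+Cy^{-\lambda}\partial_bM\ge\gamma\sin M\cos M .
\]
Along the curves $y\,db/dy=Cy^{-\lambda}$ with $b>0$, the quantity
$y^{-\gamma}\tan M$ cannot decrease. The total increase of $b$ beyond
$y_0$ is at most $C_1y_0^{-\lambda}$, and $M$ increases with $b$. So for
$b_0>0$,
\[
\tan M(y,b)\ge(y/y_0)^\gamma\tan M(y_0,b_0)\qquad
(y\ge y_0,\ \ b\ge b_0+C_1y_0^{-\lambda}). \tag{21}
\]

This yields a finite size criterion for the velocity on the infinite
line. {\em Suppose that $y_0\ge1$, that $M(y_0,b_0)\ge M_0>0$ for all
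large $N$, and that $b\ge b_0+C_1y_0^{-\lambda}$. Then $v(b)$ exists,
and}
\[
v(b)\ge cM_0\,y_0^{-\gamma}. \tag{22}
\]
{\em Moreover, if $y>0$ is such that $M(y,b)\le1$ for all large $N$,
then}
\[
v(b)\le Cy^{-\gamma}. \tag{23}
\]

To prove this, put $v_0=M_0y_0^{-\gamma}$ and $n=\pi/2-\theta$. At
$y=N/4$, Eq.~(21) gives $\av n\le y^{-\gamma}/v_0$. The flux in Eq.~(7)
is also divergence free for the constant $\pi/2$. So $n$ solves an
equation of the form (10), and $\max_xn\le C\bar n$ at this height. The
event $E=\{\max_xn\le1\}$ thus has probability tending to one. On $E$,
\[
y^\gamma v_N=\overline{R\tan\theta}\ge\cot(\max_xn)\ge c/\bar n .
\]
The measure $G_N=1_E\,\rho\,dx/v_N$, extended periodically to the line,
therefore has mean density at most $C/v_0$. Along a subsequence
$(F,G_N)$ converges in law to a stationary pair $(F,G)$. Here $F$ is the
field (2) on the line, and $G$ has mean density $\tau\le C/v_0$.

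The kernels $p$, $q$ and $\cK$ have integrable tails, so the
convolutions converge as well. Thus $FG+\cK G=1$ as distributions, and
$\theta$ converges in law to $\vartheta=\arg(p*G+i(y^\gamma-q*G))$. We
have $\pi/2-\vartheta\le Cy^{-\gamma}(p+|q|)*G$. Consequently $M\le1$
implies $\tau\ge cy^\gamma$. Since $M\le by^\gamma$, this also shows
that $\tau>0$. It remains to show that $v=1/\tau$.

Each $G_N$ is invariant under the dynamics. By Fatou's lemma the
dynamics maps $G$ to a measure not larger than $G$. Both measures have
mean density $\tau$, so they are equal. Hence the environment seen from
the particle \cite{kozlov} is a stationary process under the Palm law of
$G$, which is the law of $F$ seen from a $G$-typical point.

Let $\psi'$ be the convolution of $\varphi$ with the indicator of
$\{x:|F|\le F_0\mbox{ on }[x-1,x+1]\}$, where $F_0$ is so large that
$\av{\psi'}>0$. Then $\psi'$, $\psi''$ and $F\psi'$ are bounded. The
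generator of Eq.~(1) maps $\psi$ to the bounded stationary field
$F\psi'-\cK\psi'$. The martingale part of $\psi(X_t)$ has increments
bounded in $L^s$ for $1<s<f$, so it is $o(t)$. By the ergodic theorem
$\psi(X_t)/t$ converges under the Palm law. The mean of its limit is
\[
\frac1\tau\Big\langle\int_0^1(F\psi'-\cK\psi')\,dG\Big\rangle
=\frac{\av{\psi'}}\tau .
\]
To obtain the equality, test $FG+\cK G=1$ against $\psi'$ times one
element of a periodic partition of unity, and use stationarity. As
$\psi(x)/x\to\av{\psi'}$, the ratio $X_t/t$ converges under the Palm law
to a limit with mean $1/\tau$.

Finally, fix the path $L$ and regard $\limsup X_t/t$ as a function of
the starting point. It is monotone and stationary, hence constant. By
ergodicity it does not depend on $F$ either. It is then a tail function
of $L$, and so it is deterministic. The same holds for the $\liminf$.
Both must equal $1/\tau$ for every starting point, which proves
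Eqs.~(22) and (23).

We turn to the flow of the disorder, beginning with the short range
case. Put $\Theta=\int\theta\,dx$ and $\chi=\Var\Theta/(Ny)$, so that
$\Cov(\theta,\Theta)=y\chi$. The derivatives of $\Theta$ with respect to
the noise are the masses $A_h$. Inserting Eq.~(13) into Eq.~(18) gives
$\Delta\le C\chi$. Inserting Eq.~(15) for $|x'|\le y$ gives
$\Delta\ge c\chi$. With $g(\theta)=\theta-\sin\theta\cos\theta$, Eq.~(9)
implies
\[
y\,\partial_y\chi=(2\gamma-1)\chi-\frac{2\gamma}y\Cov(g(\theta),\Theta).
\]
Since $g'=2\sin^2\theta\ge0$, Eqs.~(13) and (18) give
$\Cov(g(\theta),\Theta)\ge cy\Cov(g(\theta),\theta)$. We also have
$(g(s)-g(s'))(s-s')\ge c(s-s')^4$ on $[-\pi/2,\pi/2]$, and therefore
$\Cov(g(\theta),\theta)\ge c\Delta^2$. We arrive at
\[
\frac{d\chi}{d\log y}\le(2f-3)\,\chi-c\,\chi^2. \tag{24}
\]
This is the one loop equation of ref.~\cite{fog1} in $d=1$, now as an
inequality valid for all $\sigma$ and $b$. Since $\chi(1)\le C$,
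integration gives
\[
\Delta(y,b)\le C\Big[(2f-3)_++\frac1{1+\log y}\Big]. \tag{25}
\]
The constants in Eqs.~(24) and (25) depend only on $f$, and they are
uniform near $f=3/2$.

We also need a lower bound on $I$, for either kind of disorder. Let
$\delta=\partial_b\theta>0$, $T=J/\delta$ and
$S=\overline{\sin^2\theta}$. Write $B=(0,\gamma)+\tilde B$, so that
$|\tilde B|=2\gamma|\sin\theta|$. By Eq.~(10),
$\dv T=-T\cdot(T+B/y)$. Averaging over $x$ and completing the square,
\[
\partial_y\bar T_2+\frac\gamma y\bar T_2
=-\overline{|T|^2+T\cdot\tilde B/y}\le\frac{\gamma^2S}{y^2}.
\]
At infinity $J_2$ decays exponentially, while $\delta$ decays at most
as $y^{-\gamma}$. Hence
$y^\gamma\bar T_2\ge-\gamma^2\int_y^\infty s^{\gamma-2}S(s)\,ds$. Insert
this into
\[
y\,\partial_y\overline{\log\delta}=\gamma-2\gamma S+y\bar T_2
\]
and integrate from $y=0$, where $y^{-\gamma}\delta\to1$. Heights below
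one contribute a constant for $b\le1$, because
$\av{|\theta|}\le y^\gamma\av{|F|}$ by Eq.~(11). Jensen's inequality
then gives
\[
I(Y,b)\ge c\,Y^\gamma\exp\Big[-\Gamma\int_1^Y(\Delta+M^2)\frac{dy}y\Big],
\qquad \Gamma=2\gamma+\frac{\gamma^2}{1-\gamma}. \tag{26}
\]
For short range disorder at $b=0$, comparison with $I\le CY^{1/2}$
shows that
\[
\int_1^Y\Delta\,\frac{dy}y\ge\frac{2f-3}{2\Gamma}\log Y-C. \tag{27}
\]
By Eqs.~(25) and (27), the running disorder averaged over many scales is
of order $d_c-d$ just below the critical dimension, whatever its bare
value.

An average over scales is not enough for the velocity. We now prove the
stronger statement that in the two relevant cases, which are the third
line of Eq.~(3) and the first line of Eq.~(4),
\[
\Delta(Y,0)\ge c\qquad\mbox{for all }1\le Y\le N/4. \tag{28}
\]
In both cases $\gamma>\kappa$. Set $b=0$. By Eqs.~(19) and (26),
$\Delta(1)\ge c$. Fix a smaller number $\eta>0$, to be specified below.
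If $\Delta(Y)<\eta$, there is a $y_1$ with $\Delta(y_1)=\eta$ and
$\Delta\le\eta$ on $[y_1,Y]$. Let $r$ be a power of two with
$Ky_1\le r<2Ky_1$, where $K$ will depend only on $\eta$. If $Y\le20r$,
Harnack's inequality and Eq.~(18) give $\Delta(Y)\ge c_\eta$. So assume
that $Y>20r$.

Call a {\em block} the set of pieces with $r_j\le r$ and
$Q\subset[-4r,4r]$, or a translate of this set by a multiple of $8r$.
We describe the block centred at the origin. It affects $F$ only on
$\Omega=[-5r,5r]$. Let $\cG$ be the $\sigma$-field generated by all the
other pieces.

The block nearly determines the angle at height $y_1$. Indeed, resample
the other pieces. By Eq.~(17), those with $r_j\le r$ change
$\theta(x,y_1)$ by at most $CK^{\beta-1}$ on average over $|x|\le r$. By
the Maurey-Pisier inequality, those with $r_j>r$ change it by at most
$Cr^{-a/2}I(y_1)\le CK^{-a/2}$ in the mean. For $K$ large there is thus
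a point $z_1=(x_1,y_1)$, $|x_1|\le r$, with the following property. If
$\theta_1=\theta(z_1)$, and $w$ is its conditional mean given the block,
then $\av{(\theta_1-w)^2}\le\eta/100$. In particular
$0.99\,\eta\le\Var w\le\eta$. With probability at least $3/4$ we have
$\av{(\theta_1-w)^2\,|\,\cG}\le\eta/25$, and on this event
\[
\Cov(\theta_1,w\,|\,\cG)\ge\eta/2,\qquad
\Var(\theta_1\,|\,\cG)\ge\eta/4. \tag{29}
\]

Next we follow the influence of the block up to the height $Y$. Let
$h\ge0$ be supported in $\Omega$, let $y\ge10r$, and put
$\ell=\eta^{-1/2}$. Since $B_2=\gamma-2\gamma\sin^2\theta$, Eqs.~(13)
and (15) give
\[
\frac{d\log A_h}{d\log y}\ge\gamma-C\ell^{-\beta}
-\frac Cy\int_{|x|\le\ell y}\theta^2\,dx .
\]
By Eq.~(16) we may replace $\theta^2$ by $\av{\theta^2|\cG}$, with an
error $C(r/y)^{1-\gamma}$ which is integrable in $\log y$. The remaining
loss is $\cG$-measurable. Its mean is at most $C\eta^{\beta/2}$ per unit
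of $\log y$, with $C$ independent of $\eta$ and $K$. By Markov's
inequality there is a $\cG$-event of probability at least $3/4$ on which
\[
A_h(Y)\ge c\,(Y/r)^{\gamma-\varepsilon}A_h(10r),\qquad
\varepsilon=C\eta^{\beta/2}.
\]
We choose $\eta$ so that $\varepsilon<\gamma-\kappa$. Harnack's
inequality gives $A_h(10r)\ge c_\eta\,r\,\delta_h(z_1)$. For any block
centred in $[-Y,Y]$, Eq.~(15) gives $\delta_h(0,Y)\ge cA_h(Y)/Y$. So on
a $\cG$-event of probability at least $1/2$ we have both Eq.~(29) and
\[
\delta_h(0,Y)\ge k\,\delta_h(z_1),\qquad
k=c_\eta\,(r/Y)^{1-\gamma+\varepsilon}. \tag{30}
\]
This holds for all such $h$ and for {\em all} values of the noise in the
block. There are at least $cY/r$ such blocks.

In the short range case, $w$ and $\theta(0,Y)$ increase with the noise
in the block. On the event just described, so does
$\theta(0,Y)-k\theta_1$. Apply Eq.~(18) conditionally on $\cG$. As $w$
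is independent of $\cG$, Eq.~(29) gives
$\Cov(\theta(0,Y),w)\ge k\eta/4$. The variables $w$ of different blocks
are independent, so Bessel's inequality yields
\[
\Delta(Y)\ge c_\eta\,(Y/r)\,k^2=c_\eta\,(Y/r)^{2\gamma-1-2\varepsilon}.
\]
In the long range case, Eq.~(29) and the conditional form of Eq.~(20)
give $\av{\int_\Omega P(z_1,x')\,dx'\,|\,\cG}\ge c_\eta r^{a/2}$ on the
same event. Use Eq.~(30) and sum over the blocks, whose intervals
$\Omega$ overlap at most twice. This gives
$I(Y)\ge c_\eta r^{a/2}(Y/r)^{\gamma-\varepsilon}$, and by Eq.~(19)
\[
\Delta(Y)\ge c_\eta\,(Y/r)^{2\gamma-a-2\varepsilon}.
\]
In both cases the exponent is positive, and Eq.~(28) follows.

We can now derive Eqs.~(3) and (4). We start with the lower bounds,
which also establish the existence of $v(b)$ for every $b>0$.

In the irrelevant cases $\lambda>\gamma$, and Eq.~(20) gives
$\Delta\le Cy^{\gamma-\lambda}$. Take $Y=b^{-1/\gamma}$. The integral in
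Eq.~(26) is then bounded for all biases in $[0,b]$, so that
$M(Y,b)\ge c$. Since $Y^{-\lambda}\le b$, Eq.~(22) gives $v(Cb)\ge cb$.

In the marginal case $\lambda=\gamma=1/2$, and we take $Y=b^{-2}$. By
Eq.~(25) the integral is at most $C\log\log Y$. Hence
$M(Y,b)\ge c|\log b|^{-C}$, and Eq.~(22) gives
$v(Cb)\ge cb|\log b|^{-C}$.

In the relevant cases, compare the angles $\theta_b$ and $\theta_0$ of
the same disorder at bias $b$ and $0$. Monotonicity gives
$\av{(\theta_b-\theta_0)^2}\le\pi M$. By Eq.~(28), $\Delta(y,b)\ge c$ as
long as $M$ stays below a small constant $M_0$. In that range Eq.~(20)
gives $\partial_bM\ge cy^\lambda$. Hence $M(y,Cy^{-\lambda})\ge M_0$ for
every $y\ge1$, and Eq.~(22) yields $v(b)\ge cb^{\gamma/\lambda}$.

The upper bounds follow from Eq.~(23). The estimate $M\le by^\gamma$
gives $v\le Cb$. The estimate $M\le Cby^\kappa$ gives
$v\le Cb^{\gamma/\kappa}$. In the marginal case Eqs.~(19) and (25) give
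$M\le Cb\,[y/(1+\log y)]^{1/2}$, and we take $y=cb^{-2}|\log b|$.
Inserting the values of $\gamma$, $\kappa$ and $\lambda$ completes the
proof of Eqs.~(3) and (4).

To summarize, a L\'evy flight in these random force fields moves
ballistically under every positive bias, unlike a Brownian particle. The
mobility stays positive when the disorder is irrelevant, and it vanishes
when the disorder is marginal or relevant. The first line of Eq.~(4) has
a simple reading. The bias equals the averaged random force at the
length $\ell_b=b^{-2/a}$, and $v\asymp\ell_b^{1-z}$ with $z=f$. The
exponent $z=f$ of refs.~\cite{fog1,fog2} thus governs the velocity at
arbitrary disorder strength and far from the critical line.

For short range disorder the two exponents in the last line of Eq.~(3)
meet at $f=3/2$ but differ beyond it. We have not determined the exact
exponent there, nor the exact power of the logarithm at $f=3/2$.
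Equations (25), (27) and (28) confine the running disorder, but they do
not show that its law converges to a unique fixed point. It would be
interesting to settle these questions by means of Eq.~(7).

Figure 1 shows the long range results.

\setlength{\unitlength}{1cm}
\begin{picture}(12,7.5)
\put(2,1){\line(1,0){9}}\put(2,1){\line(0,1){5.5}}
\put(6,1){\line(0,1){0.2}}\put(2,5){\line(1,0){0.2}}
\thicklines
\put(2,1){\line(1,1){4}}\put(6,5){\line(1,-1){4}}
\put(6,5){\line(0,1){1.5}}
\put(11.4,1){\makebox(0,0){$f$}}\put(2,6.9){\makebox(0,0){$a$}}
\put(2,0.5){\makebox(0,0){1}}\put(6,0.5){\makebox(0,0){3/2}}
\put(10,0.5){\makebox(0,0){2}}\put(1.6,5){\makebox(0,0){1}}
\put(3.6,4.8){\makebox(0,0){$v\asymp b$}}
\put(6,2.4){\makebox(0,0){$v\asymp b^{(2f-2)/a}$}}
\end{picture}

\noindent Fig.~1. The two regions of Eq.~(4). Their common boundary is
the critical line $a=2f-2$. The exponent in the unlabelled region is not
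determined here.

\end{document}
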